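\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sf}{\mathcal S_{\mathrm{fin}}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The kernel of the semi-classical expansion]{The kernel of the semi-classical expansion of piecewise quasi-polynomial functions}
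\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loizides, Paradan and Vergne attached an asymptotic series of distributions $\A(m)$ to a piecewise quasi-polynomial function $m$, and conjectured a description of the kernel of $\A$. We prove their conjecture, together with a stronger form that holds exactly when the dimension is different from two. We also show that their unicity theorem, as stated for infinite sums, fails in every dimension at least two, and we determine precisely what the expansions fail to detect. Finally we recover $m$ from its twisted expansions by a convergent formula, under an optimal growth condition on the shifts.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Lambda$ be a full rank lattice in a real vector space $V$ of finite positive dimension, and put $X=\bZ_{>0}\times\Lambda$. A rational polyhedron $P\subset V$ and a rational vector $\sigma$ determine the shifted cone $C_{P,\sigma}=\{(t,tv+\sigma)\mid t>0,\ v\in P\}$. By a \emph{term} we mean a function $q[C_{P,\sigma}]$ on $X$, where $q$ is a quasi-polynomial on $\bZ\oplus\Lambda$ and the brackets denote the characteristic function. We call $q$ the \emph{weight}, $P$ the \emph{base}, $\sigma$ the \emph{shift}, and $P+[0,1]\sigma$ the \emph{sweep} of the term.

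Loizides, Paradan and Vergne \cite[Definition 3.4]{LPV} introduced the space $\cS(\Lambda)$ of sums
\begin{equation}\label{eq:dec}
m=\sum_i q_i[C_{P_i,\sigma_i}]
\end{equation}
whose sweeps form a locally finite family in $V$. We call such an expression a \emph{decomposition} of $m$, and write $\Sf(\Lambda)$ for the subspace of finite sums. The main examples are multiplicity functions of equivariant Dirac operators twisted by the $k$-th power of a line bundle. Infinite sums come from non-compact manifolds. For $m\in\cS(\Lambda)$ the distributions
\[
\Theta(m;k)=\sum_{\lambda\in\Lambda}m(k,\lambda)\,\delta_{\lambda/k}
\]
have, locally on $V$, an asymptotic expansion $\A(m;k)$ in decreasing powers of $k$, with coefficients periodic in $k$ \cite[Theorem 3.17]{LPV}. This article determines the information carried by $\A(m)$, and by the twisted expansions $\A(g\cdot m)$. Here $g$ runs over the group $\Lambda^\wedge_\bQ$ of characters of $\Lambda$ of finite order, and $(g\cdot m)(k,\lambda)=g^\lambda m(k,\lambda)$.

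Put $(\nabla^\zeta_\eta e)(k,\lambda)=e(k,\lambda)-\zeta e(k,\lambda-\eta)$. By \cite[Proposition 4.1]{LPV}, a function $e\in\cS(\Lambda)$ has $\A(e)=0$ as soon as
\begin{equation}\label{eq:nabla}
(\nabla_\eta^\zeta)^Ne=0\quad\text{for some $0\neq\eta\in\Lambda$, $N\geq1$ and root of unity $\zeta\ne1$.}
\end{equation}
The simplest solutions are the \emph{null terms} $g^\lambda h(k,\lambda)[C_{P,\sigma}]$, where $h$ is polynomial in $\lambda$ and quasi-polynomial in $k$, and $g\in\Lambda^\wedge_\bQ$ satisfies $g^\eta\neq1$ for some $\eta\in\Lambda$ with $P+\bR\eta=P$. It is conjectured in \cite[Section 1]{LPV} that the kernel of $\A$ on $\cS(\Lambda)$ consists of the locally finite sums of solutions of \eqref{eq:nabla}. This is proved there for functions having a decomposition into polarized cones \cite[Theorem 1.2]{LPV}.

We prove the conjecture in general. We understand a \emph{locally finite sum} in the strict sense: the summands have decompositions whose sweeps, all taken together, form a locally finite family.

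\begin{theorem}\label{thm:kernel}
Let $m\in\cS(\Lambda)$. Then $\A(m)=0$ if and only if $m$ is a locally finite sum of functions $e\in\Sf(\Lambda)$, each satisfying \eqref{eq:nabla}.

If $\dim V\neq2$, every element of the kernel even has a decomposition consisting of null terms. If $\dim V=2$, this stronger statement is false.
\end{theorem}

For $B\subset V$ let $X_B=\{(k,\lambda)\in X\mid\lambda/k\in B\}$. Call a function on $X$ \emph{negligible} if its support meets $X_B$ in a finite set for every bounded $B$.

\begin{theorem}\label{thm:joint}
Let $m\in\cS(\Lambda)$. Then $\A(g\cdot m)=0$ for all $g\in\Lambda^\wedge_\bQ$ if and only if $m$ is negligible. If $\dim V=1$, the only negligible element of $\cS(\Lambda)$ is $0$. If $\dim V\geq2$, every negligible function on $X$ belongs to $\cS(\Lambda)$.
\end{theorem}

The first assertion is essentially what the local arguments of \cite[Section 5]{LPV} give. The last one shows that the unicity theorem \cite[Theorems 1.1 and 5.11]{LPV}, which concludes that $m=0$, is incorrect as stated when $\dim V\ge2$. Example \ref{ex:main} below is a direct counterexample. Unicity for finite sums, proved without shifts by Paradan and Vergne \cite{PV} and with shifts in \cite{LPV}, is not affected.

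Unicity is restored by a bound on the shifts. Fix any norm on $V$. For $\kappa\geq0$, let $\cS^\kappa(\Lambda)$ be the vector space of functions having a decomposition \eqref{eq:dec} such that, for every $c>\kappa$,
\[
\|\sigma_i\|\leq c\,\dist(0,P_i)\quad\text{for all but finitely many }i.
\]
For instance, a function with bounded shifts lies in $\cS^0(\Lambda)$.

\begin{theorem}\label{thm:rec}
Let $(k,\lambda)\in X$ with $k>\kappa$. For $m\in\cS^\kappa(\Lambda)$, the value $m(k,\lambda)$ is determined by the expansions $\A(g\cdot m)$, through the absolutely convergent formula \eqref{eq:rec}. In particular they determine $m$ if $\kappa<1$.

If $\dim V\geq2$ and $k\leq\kappa$, the value $m(k,\lambda)$ is not determined by them.
\end{theorem}

A general reconstruction theorem was asked for in \cite[Section 1]{LPV}. The model is the Dahmen--Micchelli formula for partition functions \cite{DM}; see also \cite{DPV}, where the inversion is likewise a sum over characters of finite order. Formula \eqref{eq:rec} uses the singular parts of the expansions as well as their piecewise polynomial parts.

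\begin{example}\label{ex:main}
Let $\Lambda=\bZ^2$ and fix an integer $b\geq1$. We show that the characteristic function of the single point $(b,0)\in X$ lies in $\cS^b(\Lambda)$. All its twisted expansions are of course zero.

Write $\one_y$ for the characteristic function of a point $y$. For $i\geq0$ put
\[
v_i=(i^2,(-1)^ii),\qquad \eta_i=v_{i+1}-v_i=(2i+1)(1,(-1)^{i+1}).
\]
Fix $i$ and abbreviate $d_j=\one_{(k-b)v_i+j\eta_i}$. For every $k\geq1$,
\begin{equation}\label{eq:ex}
d_{k-b}-d_0=\sum_{j=1}^{k+1}d_j-\sum_{j=-b-1}^{k-b-1}d_j-\sum_{s=1-b}^{1}d_{k+s}+\sum_{s=-b-1}^{-1}d_s .
\end{equation}
The right side is a sum of terms with shifts $-bv_i+s\eta_i$. Each of the first two sums is a single term with base $[v_i,v_{i+1}]$, with $s=1$ and $s=-b-1$ respectively. Its weight is the characteristic function of the congruence $\lambda_1\equiv(k-b)i^2 \bmod (2i+1)$. The term $d_{k+s}$ has base $\{v_{i+1}\}$, and $d_s$ has base $\{v_i\}$.

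The sweeps consist of the points $z=xv_i+y\eta_i$ with
\[
(x,y)=(1-rb,\ u+rs),\qquad r\in[0,1],
\]
where $u\in[0,1]$, $u=1$ or $u=0$ according to the base. In each case $s\neq-bu$, so $(x,y)$ stays in a compact set that is independent of $i$ and does not contain $(0,0)$. For $i\ge1$,
\[
x=\frac{z_1+(-1)^iz_2}{i^2+i},\qquad y=\frac{xi-(-1)^iz_2}{2i+1}.
\]
Hence $\|z\|\geq ci$ for a constant $c>0$, and the sweeps form a locally finite family. Summing \eqref{eq:ex} over $i$ shows that $\cS(\Lambda)$ contains the function
\[
m(k,\cdot)=\one_0+\sum_{i\geq0}\big(\one_{(k-b)v_{i+1}}-\one_{(k-b)v_i}\big)
=\begin{cases}\one_0,&k=b,\\0,&k\neq b.\end{cases}
\]
The shifts are $-bv_i+O(i)$ and the bases lie within $O(i)$ of $v_i$. So $m\in\cS^b(\Lambda)$ for every norm.
\end{example}

The example locates the gap in \cite{LPV}. The proof of Proposition 5.6 there replaces differences of shifts of a polyhedron by terms of lower dimension, for infinitely many polyhedra at once. This can destroy local finiteness: in \eqref{eq:ex} it produces $d_0$ and $d_{k-b}$, whose sweeps contain the origin for every $i$. Unicity is also invoked in the proof of functoriality of formal indices sketched in \cite[Section 2]{LPV}. Theorem \ref{thm:rec} justifies that step when the two functions compared lie in $\cS^\kappa$ with $\kappa<1$. We do not examine the remaining cases.

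The article is organized as follows. Section \ref{sec:fin} proves the reconstruction formula for finite sums. Section \ref{sec:pol} splits any $m$ into polarized components, which describe it up to a negligible function. Section \ref{sec:loc} contains the main new step: when $\dim V\ge2$, a finite sum that vanishes over a large ball can be rewritten with terms whose sweeps miss a smaller ball. This gives Theorem \ref{thm:joint}. Theorems \ref{thm:kernel} and \ref{thm:rec} are proved in Sections \ref{sec:ker} and \ref{sec:uni}.

\medskip
\noindent\textbf{Conventions and notation.}
Results of \cite{LPV} are numbered as in the arXiv version. Polyhedra are closed, convex and rational, and $V_\bQ=\Lambda\otimes\bQ$. The torus of unitary characters of $\Lambda$ is $\Lambda^\wedge$. The direction of an affine subspace $L$ is $\lin(L)$, and $(\tau_\alpha f)(\lambda)=f(\lambda-\alpha)$. A condition in brackets stands for its characteristic function. For $y\notin\Lambda$, the function $\one_y$ on $\Lambda$ is zero.

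A \emph{simplicial cone} is a set $v+\sum_{l=1}^r\bR_{\geq0}\alpha_l$ with $r\geq0$, $v\in V_\bQ$ and linearly independent $\alpha_l\in V_\bQ$. By the Brianchon--Gram formula and triangulation, $[P]$ is an integer combination of characteristic functions of simplicial cones for every polyhedron $P$ (see \cite{Bar}). If $P$ is a cone and $v$ is a rational point of its apex set, these cones can be taken inside $P$ and with vertex $v$.

Three immediate facts will be used for compact $B\subset V$. A term whose sweep misses $B$ vanishes on $X_B$. A term whose base misses $B$ has finite support in $X_B$. If $m$ has finite support in $X_B$, then $\A(m)=0$ on the interior of $B$.

\section{A reconstruction formula for finite sums}\label{sec:fin}
In this section we show that $\A(m;k)$ converges on test functions with small spectrum, and we use a partition of unity on $\Lambda^\wedge$ to recover $m$. The convergence is classical for the Euler--Maclaurin series in one variable. The description of the expansion through a generating function follows \cite{BV}.

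\subsection{Convergence of the expansion.}
For $\xi\in V^*$ let $e^{\ii\xi}$ be the character $\lambda\mapsto e^{\ii\pair\xi\lambda}$. Fix an open ball $U$ about $0$ in $V^*$ on which $\xi\mapsto e^{\ii\xi}$ is injective. For $|\zeta|=1$ let
\[
\rho(\zeta)=\min\{|\theta|\mid\theta\in\bR\setminus\{0\},\ \zeta e^{\ii\theta}=1\}.
\]
This function is positive, and continuous away from $1$. Given a finite set $\Delta\subset\Lambda$, put
\[
U_g=\{\xi\in U\mid |\pair\xi\alpha|<\rho(g^\alpha)\text{ for all }\alpha\in\Delta\}.
\]
The \emph{spectrum} of a Schwartz function $\varphi(x)=\int e^{\ii\pair\xi x}\hat\varphi(\xi)\,d\xi$ is the support of $\hat\varphi$. We write $\Phi(D)$ for the operator that multiplies $\hat\varphi$ by $\Phi$.

\begin{proposition}\label{prop:conv}
For $m\in\Sf(\Lambda)$ there is a finite set $\Delta$ with the following property, shared by all larger finite sets. For every $g\in\Lambda^\wedge_\bQ$ the coefficients of $\A(g\cdot m)$ are tempered. If $k\geq1$ and $\varphi$ has compact spectrum in $kU_g$, then the numerical series $\pair{\A(g\cdot m;k)}\varphi$ converges absolutely to $\pair{\Theta(g\cdot m;k)}\varphi$.
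\end{proposition}

\begin{proof}
We may assume $m=q[C_{P,\sigma}]$ with $P=v+\sum_{l=1}^r\bR_{\geq0}\alpha_l$ simplicial. Rescale the $\alpha_l$ and choose an integer $M>0$ so that $(0,\alpha_l)$ and $(M,Mv)$ are lattice periods of the coefficients of $q$. Let $\Delta=\{\alpha_1,\dots,\alpha_r\}$. For $k\equiv a \bmod M$, the lattice points of $kP+\sigma$ are uniquely of the form $kv+y+\sum j_l\alpha_l$, with $j\in\bZ_{\geq0}^r$ and $y$ in the finite set $(\Lambda-av)\cap(\sigma+\sum[0,1)\alpha_l)$. For fixed $a$ and $y$, the weight is a polynomial on these points.

Put $\zeta_l=g^{\alpha_l}$. Then $\pair{\Theta(g\cdot m;k)}\varphi$ is a finite combination, with coefficients quasi-polynomial in $k$, of sums
\[
S_k(\psi)=\sum_{j\in\bZ_{\geq0}^r}\zeta^j\,\psi\Big(v+\frac{y+\sum j_l\alpha_l}{k}\Big),
\]
where $\psi$ is $\varphi$ times a polynomial. Multiplication by a polynomial does not enlarge the spectrum, so it suffices to treat $S_k$. The function
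\[
\Phi(\xi)=e^{\ii\pair\xi y}\prod_{l=1}^r\frac{\ii\pair\xi{\alpha_l}}{\zeta_le^{\ii\pair\xi{\alpha_l}}-1}
\]
is holomorphic on the complex domain $|\pair\xi{\alpha_l}|<\rho(\zeta_l)$, $1\le l\le r$. Its expansion $\sum_n\Phi_n$ in homogeneous polynomials therefore converges geometrically, with all derivatives, on compact subsets of $U_g$.

Suppose that $\psi$ has compact spectrum in $kU_g$, and set
\[
W(x)=k^r\int_{\bR_{\geq0}^r}\big(\Phi(D/k)\psi\big)\Big(x+\sum t_l\alpha_l\Big)\,dt .
\]
The operator $\prod_l(1-\zeta_l\tau_{-\alpha_l/k})$ sends $\Phi(D/k)\psi$ to $\prod_l(-\partial_{\alpha_l}/k)\,\psi(\cdot+y/k)$. Hence it sends $W$ to $\psi(\cdot+y/k)$. Since $W$ decreases rapidly on $P$, the sum $S_k(\psi)$ telescopes to $W(v)$. Expanding $\Phi$ gives the absolutely convergent series
\begin{equation}\label{eq:EM}
S_k(\psi)=\sum_{n\geq0}k^{r-n}\int_{\bR_{\geq0}^r}\big(\Phi_n(D)\psi\big)\Big(v+\sum t_l\alpha_l\Big)\,dt .
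\end{equation}

It remains to see that this series is the asymptotic expansion of $S_k(\psi)$ for an arbitrary Schwartz function $\psi$. Take $\chi\in C_c^\infty(U_g)$ equal to $1$ near $0$. In the Schwartz topology, $\psi-\chi(D/k)\psi=O(k^{-\infty})$ and, by Taylor's formula, $(\chi\Phi)(D/k)\psi\sim\sum k^{-n}\Phi_n(D)\psi$. The functionals $S_k$ are bounded by a power of $k$ times a fixed seminorm. So the identity $S_k=W(v)$, applied to $\chi(D/k)\psi$, gives the claim.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $v\in V_\bQ$, and let $m$ be a finite sum of terms whose bases are cones with $v$ in their apex sets. Each coefficient of $\A(m)$ is a finite sum of distributions homogeneous about $v$. Such a sum is zero if it vanishes near $v$.
\end{lemma}

\begin{proof}
In the preceding proof take all the simplicial cones with vertex $v$, and expand the polynomial factors about $v$. The first assertion then follows from \eqref{eq:EM}. For the second, the homogeneous components are obtained by applying polynomials in the Euler operator at $v$. Each of them thus vanishes near $v$, hence everywhere.
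\end{proof}

\subsection{Reconstruction.}
For any finite $\Delta$, the open sets $ge^{\ii U_g}$, $g\in\Lambda^\wedge_\bQ$, cover $\Lambda^\wedge$. Indeed, given $t\in\Lambda^\wedge$, let $H$ be the closed subgroup of characters that are trivial on $\{\alpha\in\Delta\mid t^\alpha=1\}$. Its elements of finite order are dense in it. As $g\to t$ in $H$, we have $\rho(g^\alpha)\to\rho(t^\alpha)>0$ for all $\alpha\in\Delta$. So $t\in ge^{\ii U_g}$ for $g\in H$ close to $t$.

Choose a finite subcover, indexed by $\Gamma\subset\Lambda^\wedge_\bQ$, and a smooth partition of unity $(\chi_g)_{g\in\Gamma}$ subordinate to it. Define
\[
\phi_g(x)=\int_{U_g}\chi_g(ge^{\ii\xi})\,e^{\ii\pair\xi x}\,d\xi,
\]
where $d\xi$ corresponds to the Haar probability measure. These data depend only on $\Delta$.

\begin{theorem}\label{thm:fin}
Let $m\in\Sf(\Lambda)$ and let $\Delta$ be as in Proposition \ref{prop:conv}. For all $(k,\lambda)\in X$,
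\[
m(k,\lambda)=\sum_{g\in\Gamma}g^{-\lambda}\big\langle\A(g\cdot m;k),\ \phi_g(k\,\cdot-\lambda)\big\rangle,
\]
and each series converges absolutely.
\end{theorem}

\begin{proof}
For $\mu\in\Lambda$ we have $\sum_g g^\mu\phi_g(\mu)=\int_{\Lambda^\wedge}t^\mu\,dt=\one_0(\mu)$. Therefore
\[
m(k,\lambda)=\sum_g g^{-\lambda}\sum_\mu g^\mu m(k,\mu)\phi_g(\mu-\lambda).
\]
The inner sum is the pairing of $\Theta(g\cdot m;k)$ with $x\mapsto\phi_g(kx-\lambda)$, which has compact spectrum in $kU_g$. Apply Proposition \ref{prop:conv}.
\end{proof}

\section{Polarized components}\label{sec:pol}
In this section we expand $m$ in cones pointing away from a fixed point. The method goes back to Paradan's localization by the norm square of the moment map \cite{Par}; see \cite{AG,SV} for combinatorial forms. Lemma \ref{lem:apex} and Proposition \ref{prop:comp} adapt Lemmas 4.15 and 4.14 of \cite{LPV}. The difference is that we do not ask the sum of the components to converge, so no hypothesis on $m$ is needed.

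\subsection{Polarization from a generic point.}
Fix an inner product $(\cdot,\cdot)$ on $V$, with norm $|\cdot|$. Call $o\in V$ \emph{generic} if the distances $r_L=\dist(o,L)$ to the rational affine subspaces $L\subset V$ are pairwise distinct. This excludes only countably many proper algebraic subsets. Fix a generic point $o$. Let $B_R$ be the closed ball of radius $R$ about $o$, empty if $R<0$, and put $X_R=X_{B_R}$.

Let $\beta_L$ be the point of $L$ nearest to $o$, and $\nu_L=\beta_L-o$. If $\alpha\in V_\bQ\setminus\lin(L)$ then $(\alpha,\nu_L)\neq0$, since otherwise $r_{L+\bR\alpha}=r_L$.

\begin{definition}
A \emph{polarized cone with apex set $L$} is a set $L+\sum_{l=1}^r\bR_{\geq0}\alpha_l$, where $r\geq 0$, the $\alpha_l\in\Lambda$ are linearly independent modulo $\lin(L)$, and $(\alpha_l,\nu_L)>0$. Let $\cS_L$ be the span of the terms having such a cone as base.
\end{definition}

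Such a cone contains $\beta_L$ and lies in $\{x\mid(x-o,\nu_L)\geq r_L^2\}$. Its distance from $o$ is therefore $r_L$.

\begin{lemma}\label{lem:pol}
For every polyhedron $P$, the function $[P]$ is a finite combination of characteristic functions of polarized cones whose apex sets satisfy $r_L\geq\dist(o,P)$.
\end{lemma}

\begin{proof}
Start from simplicial cones. If a cone $L+\sum\bR_{\geq0}\alpha_l$ has a generator $\alpha$ with $(\alpha,\nu_L)<0$, substitute
\[
[\bR_{\geq0}\alpha]=[\bR\alpha]+[\{0\}]-[\bR_{\geq0}(-\alpha)].
\]
The first resulting cone has a larger apex set. The other two have the same apex set and fewer generators of the wrong sign. So the process ends with $[P]=\sum_Lf_L$, where $f_L$ involves polarized cones with apex set $L$.

Discard the $f_L$ that are zero, and take the remaining $L$ with least $r_L$. Near $\beta_L$ we have $[P]=f_L$. The function $f_L$ is non-zero and invariant under dilations about $\beta_L$, so it does not vanish near $\beta_L$. Hence $\beta_L\in P$ and $r_L\geq\dist(o,P)$.
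\end{proof}

\begin{lemma}\label{lem:apex}
If $f\in\cS_L$ and $\A(f)=0$, then $f$ is a finite sum of null terms whose bases are polarized cones with apex set $L$.
\end{lemma}

\begin{proof}
Let $\Lambda_1=\Lambda\cap\lin(L)$ and choose a complement $\Lambda_2$ in $\Lambda$. Split each weight into summands $g^\lambda h(k,\lambda)$ with $h$ polynomial in $\lambda$. Those with $g$ non-trivial on $\Lambda_1$ give null terms, which we subtract. We may thus assume that all the $g$ are trivial on $\Lambda_1$, and must prove $f=0$.

Fix $k$. By Proposition \ref{prop:conv}, the distribution $\sum_\lambda f(k,\lambda)t^\lambda$ on $\Lambda^\wedge$ vanishes near $t=1$. Replace the generators $\alpha$ of all the cones by positive multiples, so that $g^\alpha=1$ for every $g$ that occurs. For large $N$ put
\[
u=\prod_\alpha(1-\tau_\alpha)^Nf(k,\cdot).
\]
Then $u$ is supported on finitely many cosets of $\Lambda_1$. Indeed, a term with generators $\alpha_1,\dots,\alpha_r$ is supported on points $\mu+\sum j_l\alpha_l$, with $j\in\bZ_{\geq0}^r$ and $\mu$ in finitely many cosets. It is polynomial in $j$ there, and $(1-\tau_1)^N(j^a[j\geq0])$ has finite support in $\bZ$ when $N>a$.

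Since $u$ is polynomial on each coset, it is a finite sum $\sum_a\lambda_1^a\,u_a(\lambda_2)$, with monomials $\lambda_1^a$ on $\Lambda_1$ and finitely supported $u_a$ on $\Lambda_2$. Up to non-zero constants, its Fourier series is $\sum_a\delta_1^{(a)}\otimes\hat u_a$. This vanishes near $1$. So each trigonometric polynomial $\hat u_a$ vanishes on an open set, and $u=0$.

Finally, $(\lambda,\nu_L)$ is bounded below on the support of $f(k,\cdot)$. Each $1-\tau_\alpha$ acts injectively on the space of functions with this property, because $(\alpha,\nu_L)>0$. Hence $f(k,\cdot)=0$.
\end{proof}

\subsection{The components of a piecewise quasi-polynomial function.}
Given a decomposition of $m\in\cS(\Lambda)$, apply Lemma \ref{lem:pol} to each base, keeping the weights and shifts. Let $m_L$ be the sum of the resulting terms with apex set $L$. Only bases meeting $B_R$ contribute to the $m_L$ with $r_L\leq R$. Thus $m_L\in\cS_L$, and only finitely many $m_L$ with $r_L\le R$ are non-zero.

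\begin{proposition}\label{prop:comp}
The components $m_L$ depend only on $m$, and have the following properties.
\begin{enumerate}
\item[(a)] $m$ agrees with $\sum_{r_L\leq R}m_L$ on $X_R$ outside a finite set.
\item[(b)] If $\A(m)=0$ on the interior of $B_R$, then $\A(m_L)=0$ for $r_L<R$.
\item[(c)] If $\A(g\cdot m)=0$ on the interior of $B_R$ for all $g\in\Lambda^\wedge_\bQ$, then $m_L=0$ for $r_L<R$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $X_R$, the function $m$ is the sum of the finitely many terms whose sweeps meet $B_R$. Their expansion consists of $\sum_{r_L\leq R}m_L$ and of finitely many terms whose bases miss $B_R$. This gives (a).

If (b) fails, choose $L$ with $\A(m_L)\neq0$ and $r_L$ least. The series $\A(m_{L'})$ with $r_{L'}>r_L$ vanish near $\beta_L$. By (a), $\A(m_L)$ vanishes near $\beta_L$, hence near a rational point of $L$. This contradicts Lemma \ref{lem:hom}.

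Part (c) follows from (b), applied to each $g\cdot m$, and Theorem \ref{thm:fin}. Applying (c) to the difference of two constructions for the same $m$ shows that $m_L$ is independent of the choices.
\end{proof}

If $m$ has a decomposition with polarized bases, for example if $m\in\Sf(\Lambda)$, then $m=\sum_Lm_L$ pointwise. We need one more such case.

\begin{lemma}\label{lem:strip}
Suppose that each base in a decomposition of $m$ has the form $\xi^{-1}(I)$, for some non-zero rational linear form $\xi$ and interval $I$. Then $m=\sum_Lm_L$ pointwise.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:pol} to the finitely many terms whose sweeps contain $o$. For any other term we may assume that $\xi>\xi(o)$ on the sweep. If $I=[a,\infty)$, the base is polarized. If $I=[a,a']$, write its characteristic function as $[\xi\geq a]-[\xi\geq a']+[\xi=a']$. These three cones are polarized, and the new sweeps are no closer to $o$ than the old one. We obtain a decomposition with polarized bases.
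\end{proof}

\section{A local finiteness result}\label{sec:loc}
In this section we compare the support of a function with the sweeps needed to represent it. For $R>0$ let $\F_R\subset\Sf(\Lambda)$ be the span of the terms whose sweeps miss $B_R$. Its elements vanish on $X_R$. The converse holds up to a change of radius.

\begin{theorem}\label{thm:flex}
Let $\dim V\geq2$. If $m\in\Sf(\Lambda)$ vanishes on $X_{3R}$, then $m\in\F_R$.
\end{theorem}

We first reduce to terms whose base is a point, and then move these points along lines that miss $B_R$. Until the theorem is proved we assume $\dim V\geq2$, and write $f\equiv f'$ when $f-f'\in\F_R$.

\subsection{Reduction to point terms.}
A \emph{point term} at $v\in V_\bQ$ is a term with base $\{v\}$. Equivalently, it has the form $p(k,\cdot)=c(k)\one_{kv+\sigma}$ with $c$ a quasi-polynomial on $\bZ$.

\begin{lemma}\label{lem:points}
A term whose base is a cone missing $B_{2R}$ is the sum of an element of $\F_{2R}$ and finitely many point terms at points outside $B_{2R}$.
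\end{lemma}

\begin{proof}
We may assume that the base $P=v+\sum_{l=1}^r\bR_{\geq0}\alpha_l$ is simplicial, and use induction on $r$. Let $r\geq1$ and let $\sigma$ be the shift. Choose a linear form $\xi$ that is integral on $\Lambda$, $v$ and $\sigma$, positive on $\alpha_1$, and zero on the other $\alpha_l$. Rescale $\alpha_1$ so that $\xi(\alpha_1)=1$. With $P'=v+\sum_{l>1}\bR_{\geq0}\alpha_l$, we have on $X$
\[
[C_{P,\sigma}]=[C_{P,\sigma+n\alpha_1}]+\sum_{j=0}^{n-1}[C_{P',\sigma+j\alpha_1}].
\]
It suffices to show that the first sweep on the right misses $B_{2R}$ for large $n$. Suppose $z=p+t(\sigma+n\alpha_1)\in B_{2R}$, with $p\in P$ and $t\in[0,1]$. Then $\xi(z)\geq\xi(v)+t(n+\xi(\sigma))$, so $t=O(1/n)$. Thus $z$ is within $O(1/n)$ of $p+tn\alpha_1\in P$. This is impossible for large $n$.
\end{proof}

\subsection{Moving point terms.}
We shall use the following observation.
\begin{itemize}
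\item[$(*)$] If $v,v'\notin B_{2R}$, then the lines $v+\bR\eta$ and $v'+\bR\eta$ both miss $B_R$ for all $\eta$ in a non-empty open cone.
\end{itemize}
Indeed the condition is open. The line $v+\bR\eta$ can meet $B_R$ only if it makes an angle less than $30^\circ$ with $\bR(v-o)$. In a plane containing $v-o$ and $v'-o$, each point therefore excludes at most a third of the directions.

Let $v,\sigma,\eta\in V_\bQ$, with $\eta\neq0$ and $(v+\bR\eta)\cap B_R=\emptyset$. The set
\[
J=\{(t,s)\in[1,\infty)\times\bR\mid tv+\sigma+s\eta\in tB_R\}
\]
is closed and convex. It is bounded, since $v+\sigma/t+\bR\eta$ misses $B_R$ for large $t$. Let $I(\eta)$ be the finite set of integers in its projection to the $t$-axis, that is, of integers $b\geq1$ such that $v+\sigma/b+\bR\eta$ meets $B_R$.

\begin{lemma}\label{lem:plane}
Let $\gamma$ be a quasi-polynomial on $\bZ^2$, and consider
\begin{equation}\label{eq:f}
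f(k,\cdot)=\sum_{j\in\bZ}\gamma(k,j)\,\one_{kv+\sigma+j\eta}.
\end{equation}
Let $a,n\in\bZ$ and suppose that the half-plane $Z=\{(t,s)\mid\pm(s-at-n)\geq0\}$ misses $J$. Then the part of \eqref{eq:f} with $(k,j)\in Z$ lies in $\F_R$.
\end{lemma}

\begin{proof}
Choose a rational linear form $\xi$ with $\xi(\eta)=1$. The function $\gamma(k,\xi(\lambda-kv-\sigma))$, taken to be zero when the second argument is not an integer, is quasi-polynomial on $\bZ\oplus\Lambda$. The part in question is the term with this weight, base $v+a\eta\pm\bR_{\geq0}\eta$, and shift $\sigma+n\eta$. A point of its sweep either lies on $v+\bR\eta$, or equals $(tv+\sigma+s\eta)/t$ with $t\geq1$ and $(t,s)\in Z$. In neither case is it in $B_R$.
\end{proof}

The next two lemmas are proved by cutting the same sum \eqref{eq:f} in two ways, with slopes $a=0$ and $a=1$.

\begin{lemma}\label{lem:vanish}
A point term at $v\notin B_{2R}$ that vanishes on $X_{2R}$ lies in $\F_R$.
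\end{lemma}

\begin{proof}
Let $\sigma$ be the shift. We first show that, for any rational $\eta\ne0$ with $v+\bR\eta$ missing $B_R$ and any quasi-polynomial $c$,
\begin{equation}\label{eq:ideal}
c|_{I(\eta)}=0\quad\Longrightarrow\quad c(k)\one_{kv+\sigma}\equiv0 .
\end{equation}
If $J$ is empty, the sweep already misses $B_R$. Otherwise let $[t_0,t_1]$ be the projection of $J$ to the $t$-axis. Let $n_0$ be the largest integer less than $t_0$, and $n_1$ the smallest integer greater than $t_1$. Replacing $\eta$ by a large multiple leaves $[t_0,t_1]$ unchanged and contracts $J$ in the $s$-direction. So we may assume
\[
J\subset\{(t,s)\mid |s|<1,\ n_0<t-s<n_1\}.
\]
Take $\gamma(k,j)=c(k-j)$ in \eqref{eq:f}. Removing the parts $j\geq1$ and $j\leq-1$ gives $f\equiv c(k)\one_{kv+\sigma}$. On the other hand, $c$ vanishes at the integers strictly between $n_0$ and $n_1$. Hence $f$ is the sum of its parts $k-j\leq n_0$ and $k-j\geq n_1$, and $f\equiv0$. This proves \eqref{eq:ideal}.

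Now write the given term as $c(k)\one_{kv+\sigma}$, with $c(k)=0$ whenever $kv+\sigma\notin\Lambda$. Choose one $\eta$ as above and let $I=\{b\in I(\eta)\mid c(b)\neq0\}$. For $b\in I$ the hypothesis gives $v+\sigma/b\notin B_{2R}$. By $(*)$ there is a rational $\eta_b$ such that $v+\bR\eta_b$ misses $B_R$ and $b\notin I(\eta_b)$. Let $c_b$ be a polynomial equal to $c(b)$ at $b$ and vanishing at all other points of $I(\eta)\cup I(\eta_b)$. Then \eqref{eq:ideal} applies to $c_b$ with the vector $\eta_b$, and to $c-\sum_{b\in I}c_b$ with the vector $\eta$.
\end{proof}

For $x=(b,\mu)\in X_{2R}$ and rational $v\notin B_{2R}$, define
\[
p_{x,v}(k,\cdot)=[k\in b+N\bZ]\,\one_{\mu+(k-b)v},
\]
with $N$ so large that this point term restricts to $\one_x$ on $X_{2R}$. By Lemma \ref{lem:vanish}, its class modulo $\F_R$ does not depend on $N$.

\begin{lemma}\label{lem:move}
The class of $p_{x,v}$ modulo $\F_R$ does not depend on $v$.
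\end{lemma}

\begin{proof}
Let $v\neq v'$ be rational points outside $B_{2R}$. Suppose first that the line through them misses $B_R$. Take $\eta=v'-v$, $\sigma=\mu-bv$, and
\[
\gamma(k,j)=[k\in b+N\bZ]\,[j\in N\bZ],
\]
with $N$ so large that, in addition, $|s|<N$ and $|s-t+b|<N$ on $J$. On the support of $\gamma$, both $j$ and $j-k+b$ are multiples of $N$. By Lemma \ref{lem:plane}, $f$ is congruent to its part $j=0$, which is $p_{x,v}$. It is also congruent to its part $j=k-b$, which is $p_{x,v'}$.

In general, take a rational $\eta$ in the open cone of $(*)$ and put $w=n\eta$ with $n$ large. Then $w\notin B_{2R}$, and $w-v$ and $w-v'$ lie in that cone. Hence $p_{x,v}\equiv p_{x,w}\equiv p_{x,v'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
By Proposition \ref{prop:comp}(c), $m=\sum_{r_L\geq3R}m_L$. Lemma \ref{lem:points} gives $m=m'+\sum_ip_i$, with $m'\in\F_{2R}$ and $p_i$ a point term at some $v_i\notin B_{2R}$. In particular $\sum_ip_i$ vanishes on $X_{2R}$.

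Each $p_i$ has finite support in $X_{2R}$. If $p_i(x)\neq0$, then $p_{x,v_i}$ has the same base and shift as $p_i$. Thus $p_i-\sum_{x\in X_{2R}}p_i(x)p_{x,v_i}$ is a point term vanishing on $X_{2R}$. Fix a rational $w\notin B_{2R}$. Lemmas \ref{lem:vanish} and \ref{lem:move} give
\[
m\equiv\sum_{x\in X_{2R}}\Big(\sum_ip_i(x)\Big)p_{x,w}=0.\qedhere
\]
\end{proof}

\subsection{An intrinsic description of $\cS(\Lambda)$.}

\begin{corollary}\label{cor:intr}
Let $\dim V\geq2$. A function $m$ on $X$ lies in $\cS(\Lambda)$ if and only if, for every $R$, it agrees on $X_R$ with some element of $\Sf(\Lambda)$ outside a finite set.
\end{corollary}

\begin{proof}
The condition is clearly necessary. If it holds, we can correct finitely many values by point terms and obtain $f_n\in\Sf(\Lambda)$ equal to $m$ on $X_{3n}$. Then $f_{n+1}-f_n\in\F_n$ by Theorem \ref{thm:flex}. So $m=f_1+\sum_{n\geq1}(f_{n+1}-f_n)$ is a locally finite sum.
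\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
If $m$ is negligible, all the $\A(g\cdot m)$ vanish. Conversely, if they vanish, then all the $m_L$ are zero by Proposition \ref{prop:comp}(c), and $m$ is negligible by part (a). If $\dim V=1$, Lemma \ref{lem:strip} then gives $m=0$. The last assertion is a special case of Corollary \ref{cor:intr}.
\end{proof}

\section{The kernel of $\A$}\label{sec:ker}
In this section we prove Theorem \ref{thm:kernel}. If $\A(m)=0$, each $m_L$ is a sum of null terms. However, $\sum_Lm_L$ need not converge, and it may differ from $m$ when it does. We correct both defects on one ball at a time.

\begin{definition}
Let $\eta\in\Lambda$ be primitive. A \emph{null function along $\eta$} is a finite sum $e$ of null terms $g^\lambda h(k,\lambda)[C_{P,\sigma}]$, all with $P+\bR\eta=P$ and with the same value $\zeta=g^\eta\neq1$. It \emph{avoids} $B_R$ if $e(k,\lambda)=0$ whenever $\lambda/k\in B_R+\bR\eta$.
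\end{definition}

Every null term is a null function along some primitive vector. A null function satisfies \eqref{eq:nabla}, because $\nabla_\eta^\zeta(g^\lambda h)=g^\lambda(1-\tau_\eta)h$.

\begin{lemma}\label{lem:step}
Let $\dim V\geq2$ and $R'>\max(R,0)$, with $R$ different from all the $r_L$. If $\A(m)=0$ and $m$ vanishes on $X_R$, then $m$ agrees on $X_{R'}$ with a finite sum of null functions, each avoiding $B_R$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:comp} and Lemma \ref{lem:apex}, $m$ agrees on $X_{R'}$, outside a finite set, with a finite sum of null terms whose bases are polarized cones with $r_L>R$.

We first modify each such term $e$ so that it avoids $B_R$. There is nothing to do if $R<0$. Otherwise put $H(z)=(z-o,\nu_L)/r_L$. The term is null along some $\eta\in\lin(L)$. So $H\leq R$ on $B_R+\bR\eta$, while $H\leq R'$ on $B_{R'}$. On the support of $e$ we have $H(\lambda/k)\geq r_L-|\sigma|/k$, where $\sigma$ is the shift. Choose $k_0\geq1$ such that this bound exceeds $R$ for $k>k_0$.

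Let $b(k)\in\{1,\dots,k_0\}$ be the residue of $k$ modulo $k_0$. Choose $w\in\Lambda$ with $(w,\nu_L)\geq2r_L(R'-R)$, and set
\[
e'(k,\lambda)=e\big(k,\lambda-(k-b(k))w\big).
\]
If $P$ is the base of $e$, the part of $e'$ with $b(k)=b$ is a null term with base $P+w$, shift $\sigma-bw$, and the same character as $e$. Thus $e-e'$ is a null function along $\eta$. It vanishes for $k\leq k_0$. For $k>k_0$ we have $k-b(k)\geq k/2$, so $H(\lambda/k)>R'$ on the support of $e'$. Hence $e-e'$ avoids $B_R$, and agrees with $e$ on $X_{R'}$ outside a finite set.

After these replacements, the sum differs from $m$ at finitely many points of $X_{R'}$, none of them in $X_R$. Let $x=(b,\mu)$ be one of these points. It remains to find a null function that avoids $B_R$ and restricts to $\one_x$ on $X_{R'}$.

Since $\mu/b\notin B_R$ and $\dim V\geq2$, infinitely many rational lines through $\mu/b$ miss $B_R$. Choose one whose primitive direction vector satisfies $|\eta|>2bR'$. Choose $w\in\Lambda$ with $\dist(w,\bR\eta)>2(R'+|o|+|\mu|)$, and put
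\[
e_x(k,\cdot)=[k\in b\bZ]\sum_{j\in\bZ}(-1)^j\,\one_{\mu+(k-b)w+j\eta}.
\]
This is a null term with base $w+\bR\eta$ and shift $\mu-bw$. Its weight is $[k\in b\bZ]\,g^{\lambda-\mu-(k-b)w}$, where $g$ has order two and $g^\eta=-1$. For $k\geq2b$, the line $\mu/k+(1-b/k)w+\bR\eta$ misses $B_{R'}$. For $k=b$ it misses $B_R$, and only the index $j=0$ gives a point of $X_{R'}$. So $e_x$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $e$ be a null function avoiding $B_{3R}$, where $R>0$. If $\dim V\geq2$, then $e\in\F_R$. If $\dim V\geq3$, then $e$ is a finite sum of null terms whose sweeps miss $B_R$.
\end{lemma}

\begin{proof}
The first assertion is Theorem \ref{thm:flex}. For the second, let $e$ be null along $\eta$ and let $\pi\colon V\to V/\bR\eta$ be the projection. Give the quotient the inner product of $\eta^\perp$. Then $\pi(B_R)$ is the ball of radius $R$ about $\pi(o)$. This point is generic, because $\dist(\pi(o),L')=r_{\pi^{-1}(L')}$.

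Write $\Lambda=\bZ\eta\oplus\Lambda'$. Expanding the weights in powers of the coordinate along $\eta$ gives a finite sum
\[
e(k,j\eta+\lambda')=\sum_a\zeta^jj^a\,e_a(k,\pi(\lambda')),\qquad e_a\in\Sf(\pi(\Lambda)).
\]
If $\pi(\lambda')/k\in\pi(B_{3R})$, the left side vanishes for all $j$, so each $e_a$ vanishes at $(k,\pi(\lambda'))$. The quotient has dimension at least two. By Theorem \ref{thm:flex}, $e_a$ is a finite sum of terms whose sweeps miss $\pi(B_R)$.

Pull these terms back by $\pi$, multiply by $\zeta^jj^a$, and split the weights into characters. The resulting terms have bases invariant under $\bR\eta$ and characters with $g^\eta=\zeta$. Their sweeps are the inverse images of the previous ones, so they miss $B_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
A locally finite sum is finite on each $X_R$. So the condition is sufficient by \cite[Proposition 4.1]{LPV}. Conversely, assume $\A(m)=0$.

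If $\dim V=1$, then $m=\sum_Lm_L$ by Lemma \ref{lem:strip}. The base of a null term contains a line. So Proposition \ref{prop:comp}(b) and Lemma \ref{lem:apex} show that $m_L=0$ when $L$ is a point, and that $m=m_V$ is a finite sum of null terms.

Let $\dim V\geq2$. Choose $R_0<0<R_1<R_2<\cdots$ tending to infinity and different from all the $r_L$. We construct functions $E_0,E_1,\dots$ such that $m-\sum_{i<n}E_i$ lies in the kernel of $\A$ and vanishes on $X_{R_n}$. This holds for $n=0$. Given $E_0,\dots,E_{n-1}$, Lemma \ref{lem:step} provides a finite sum $E_n$ of null functions avoiding $B_{R_n}$ that equals $m-\sum_{i<n}E_i$ on $X_{R_{n+1}}$.

Then $m=\sum_nE_n$ pointwise. By Lemma \ref{lem:avoid}, for $n\geq1$ each null function in $E_n$ is a finite sum of terms whose sweeps miss $B_{R_n/3}$. So $m$ is a locally finite sum of null functions. If $\dim V\geq3$, the same lemma lets us take all the terms null.

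Finally let $\dim V=2$, and let $m$ be the function of Example \ref{ex:main}. It is non-zero, it lies in the kernel, and all its components vanish by Proposition \ref{prop:comp}(c). In the plane, a polyhedron containing a line has the form $\xi^{-1}(I)$. A decomposition of $m$ into null terms would therefore give $m=0$, by Lemma \ref{lem:strip}.
\end{proof}

\section{A sharp uniqueness result}\label{sec:uni}
In this section we extend Theorem \ref{thm:fin} to $\cS^\kappa(\Lambda)$, using the tangent cone maps of \cite[Section 5]{LPV}. Distances now refer to the arbitrary norm $\|\cdot\|$ of the introduction.

\subsection{Tangent cones.}
For $v\in V_\bQ$ let $T_vP$ be the tangent cone of $P$ at $v$, with $v$ in its apex set; it is empty if $v\notin P$. Given \eqref{eq:dec}, put
\[
T_vm=\sum_iq_i[C_{T_vP_i,\sigma_i}]\in\Sf(\Lambda).
\]
If $B$ is a small neighborhood of $v$, then $T_vm=m$ on $X_B$ for large $k$. So $\A(T_vm)=\A(m)$ near $v$. By Lemma \ref{lem:hom}, $\A(T_vm)$ is the only series with this property whose coefficients are finite sums of distributions homogeneous about $v$. It is thus determined by $\A(m)$, and we denote it by $T_v\A(m)$.

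Let $K$ be a polytope. A rational polyhedral subdivision $\T$ of $K$ is \emph{adapted} to $P$ if every face of $P\cap K$ is a union of cells. Let $v_F$ be a rational point in the relative interior of each non-empty cell $F\in\T$.

\begin{lemma}\label{lem:BG}
If $\T$ is adapted to $P$, then $\sum_{F\in\T}(-1)^{\dim F}[T_{v_F}P]=[P]$ on $K$.
\end{lemma}

\begin{proof}
We may assume that $Q=P\cap K$ is non-empty. The tangent cone $T_vQ$ is a fixed cone $T_GQ$ for $v$ in the relative interior of a face $G$. The open cells in that relative interior satisfy $\sum(-1)^{\dim F}=(-1)^{\dim G}$. Hence the Brianchon--Gram formula gives
\[
\sum_F(-1)^{\dim F}[T_{v_F}Q]=\sum_G(-1)^{\dim G}[T_GQ]=[Q].
\]
For $v\in K$ we have $T_vQ=T_vP\cap T_vK$ and $K\subset T_vK$. Restricting to $K$ proves the lemma.
\end{proof}

\subsection{The general reconstruction formula.}
Let $m\in\cS^\kappa(\Lambda)$, with a decomposition as in the definition of that space. Let $(k,\lambda)\in X$ with $k>\kappa$. Choose $\kappa<c<c'<k$ and a rational polytope $K_1$ with
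\[
\{z\mid\|z\|\leq c'/k\}\subset K_1\subset\{z\mid\|z\|\leq1\}.
\]

\begin{theorem}\label{thm:formula}
Let $n$ be a sufficiently large integer, and let $\T$ be a subdivision of $K=nK_1$ adapted to the finitely many bases meeting $K$. Let $\Gamma$ and $\phi_g$ be constructed from a set $\Delta$ that satisfies Proposition \ref{prop:conv} for all the $T_{v_F}m$. Then
\begin{equation}\label{eq:rec}
m(k,\lambda)=\sum_{F\in\T}\sum_{g\in\Gamma}(-1)^{\dim F}g^{-\lambda}\big\langle T_{v_F}\A(g\cdot m;k),\ \phi_g(k\,\cdot-\lambda)\big\rangle,
\end{equation}
and each of the finitely many series on the right converges absolutely.
\end{theorem}

\begin{proof}
There is a constant $C$ with $\|\sigma_i\|\leq c\,\dist(0,P_i)+C$ for all $i$. Put $z_i=(\lambda-\sigma_i)/k$. If $P_i$ meets $K$, then $\|z_i\|\leq(\|\lambda\|+C+cn)/k$. So $z_i\in K$ for all such $i$, as soon as $(c'-c)n\geq\|\lambda\|+C$. Lemma \ref{lem:BG}, evaluated at $z_i$, then gives
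\[
\sum_{F\in\T}(-1)^{\dim F}\,T_{v_F}m(k,\lambda)=\sum_{P_i\cap K\neq\emptyset}q_i(k,\lambda)\,[P_i](z_i).
\]
Only finitely many terms of \eqref{eq:dec} are non-zero at $(k,\lambda)$, and for large $n$ their bases meet $K$. The right side is then $m(k,\lambda)$. Apply Theorem \ref{thm:fin} to each $T_{v_F}m$, and use $\A(g\cdot T_vm)=T_v\A(g\cdot m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
If two elements of $\cS^\kappa(\Lambda)$ have the same twisted expansions, then \eqref{eq:rec}, applied to their difference, shows that they agree for $k>\kappa$.

Now let $\dim V\geq2$ and $(b,\mu)\in X$ with $b\leq\kappa$. Place Example \ref{ex:main} in the plane spanned by two vectors of a basis of $\Lambda$, and translate it by $\mu$. This adds $\mu$ to every shift and moves the sweeps by a bounded amount. Hence $\one_{(b,\mu)}\in\cS^b(\Lambda)\subset\cS^\kappa(\Lambda)$. Adding it to $m$ changes $m(b,\mu)$ and changes none of the expansions.
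\end{proof}

\begin{thebibliography}{9}

\bibitem{AG}
J.~Agapito and L.~Godinho, \emph{New polytope decompositions and Euler--Maclaurin formulas for simple integral polytopes}, arXiv:math/0512475.

\bibitem{Bar}
A.~Barvinok, \emph{Integer points in polyhedra}, European Mathematical Society, Z\"urich, 2008.

\bibitem{BV}
N.~Berline and M.~Vergne, \emph{Local asymptotic Euler--Maclaurin expansion for Riemann sums over a semi-rational polyhedron}, Configuration Spaces, Springer, 2016, pp.~67--105.

\bibitem{DM}
W.~Dahmen and C.~Micchelli, \emph{The number of solutions to linear Diophantine equations and multivariate splines}, Trans. Amer. Math. Soc. \textbf{308} (1988), 509--532.

\bibitem{DPV}
C.~De Concini, C.~Procesi and M.~Vergne, \emph{Box splines and the equivariant index theorem}, arXiv:1012.1049.

\bibitem{LPV}
Y.~Loizides, P.-E.~Paradan and M.~Vergne, \emph{Semi-classical analysis of piecewise quasi-polynomial functions and applications to geometric quantization}, arXiv:1907.01428.

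\bibitem{Par}
P.-E.~Paradan, \emph{Localization of the Riemann--Roch character}, J. Funct. Anal. \textbf{187} (2001), 442--509.

\bibitem{PV}
P.-E.~Paradan and M.~Vergne, \emph{Asymptotic distributions associated to piecewise quasi-polynomials}, arXiv:1708.08283.

\bibitem{SV}
A.~Szenes and M.~Vergne, \emph{$[Q,R]=0$ and Kostant partition functions}, arXiv:1006.4149.

\end{thebibliography}
\end{document}
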